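\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On Long Progressions in Sumsets of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B\subset\{1,\dots,N\}$ be sets of primes with relative densities $\alpha$ and $\beta$. We show that $A+B$ contains an arithmetic progression of length at least
\[
\exp\left(c\left(\alpha\beta\log N\right)^{\frac12}-\log\log N\right),
\]
which is the bound that Green obtained for dense sets of integers. The same bound holds in sifted sets of bounded dimension. It also holds in random sets down to size $N^{1/2+o(1)}$, the threshold proposed by Hamel and \L aba.
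\end{abstract}
\maketitle

\section{Introduction}

In 1990, Bourgain \cite{Bourgain} discovered that a sumset contains far longer arithmetic progressions than its size alone would guarantee. If $A,B\subset\{1,\dots,N\}$ have fixed positive densities $\alpha$ and $\beta$, he found a progression of length $\exp\left(c(\alpha\beta\log N)^{1/3}\right)$ in $A+B$. In 2002, Green \cite{Green} increased this length to
\begin{equation}
\exp\left(c\left(\alpha\beta\log N\right)^{\frac12}-\log\log N\right),\label{eq:green}
\end{equation}
and other proofs were later given by Sanders \cite{Sanders} and by Croot, \L aba and Sisask \cite{CLS}. A construction of Ruzsa \cite{Ruzsa} shows that the exponent $\frac12$ cannot be raised above $\frac23$. Croot, \L aba and Sisask also improved the dependence on $\alpha$ and $\beta$, but their bound is still trivial when both densities are $O(1/\log N)$, and so it says nothing about sets of primes.

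Write $\mathcal{P}$ for the set of primes, and call $|A|/\pi(N)$ the relative density of a set $A\subset\mathcal{P}\cap[1,N]$. Ramar\'e and Ruzsa \cite{RR}, Chipeniuk and Hamel \cite{CH} and Matom\"aki \cite{Matomaki} showed that the sum of two relatively dense sets of primes has positive density in the integers. For three summands, Cui, Li and Xue \cite{CLX} found progressions of polynomial length, and Henriot \cite{Henriot} improved their result, showing that if $A$ has fixed relative density $\alpha$, then $A+A+A$ contains a progression of length
\[
N^{c\alpha/\left(\log(2/\alpha)\right)^{5}}.
\]
For two summands, the best bound we know of comes from a theorem of Croot, Ruzsa and Schoen \cite{CRS} on general sparse sets, which gives a progression of length
\[
\gg\frac{\log N}{\log\log N}.
\]
We prove that Green's bound holds in the primes without any loss.

\begin{thm}
\label{thm:main}There is an absolute constant $c>0$ such that if $N\geq3$, and $A,B\subset\mathcal{P}\cap[1,N]$ have relative densities $\alpha,\beta>0$, then $A+B$ contains an arithmetic progression of length at least
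\[
\exp\left(c\left(\alpha\beta\log N\right)^{\frac12}-\log\log N\right).
\]
\end{thm}

Any improvement to the dependence on $N$ here would also improve (\ref{eq:green}) in the integers, as we explain in Remark \ref{rem:sharp}. The proof applies to all sifted sets of bounded dimension, including Chen primes and primes in short intervals (Theorem \ref{thm:sifted}). It also shows that $A+B$ contains a copy of the popular sums of two dense sets, apart from an exceptional set with a power saving.

\begin{thm}
\label{thm:model}For all $\alpha,\beta,\delta\in(0,1]$ there exists $\gamma>0$ such that the following holds for large $N$. Let $A,B\subset\mathcal{P}\cap[1,N]$ have relative densities at least $\alpha$ and $\beta$. Then there are integers $u$ and $1\leq W\leq N^{1/2}$, and sets of integers $A^{*},B^{*}\subset[-M,2M]$, where $M=\lceil N/W\rceil$, with
\[
|A^{*}|\geq c\alpha M,\qquad|B^{*}|\geq c\beta M,
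\]
such that $Wn+u\in A+B$ for all but $M^{1-\gamma}$ of the integers $n$ having at least $\delta M$ representations in $A^{*}+B^{*}$. The constant $c>0$ is absolute.
\end{thm}

Hamel and \L aba \cite{HL} studied the same question inside a random set of density $N^{-\theta}$. For $\theta<\frac{1}{140}$ and a subset $A$ of fixed relative density, they found a progression of length $\exp\left(c\log\log N/\log\log\log N\right)$ in $A+A$, and they named $\theta=\frac12$ as the natural threshold. We reach this threshold with the full length (\ref{eq:green}).

\begin{thm}
\label{thm:random}Let $\Omega$ contain each element of $\{1,\dots,N\}$ independently with probability $\tau\geq N^{-1/2}\exp\left(\sqrt{\log N}\right)$. With probability $1-o(1)$, for all non-empty $A,B\subset\Omega$ the sumset $A+B$ contains a progression of length at least (\ref{eq:green}), where $\alpha=|A|/|\Omega|$, $\beta=|B|/|\Omega|$, and $c>0$ is absolute.
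\end{thm}

With two summands, the usual Fourier analytic transference controls the error only in mean square, while the search for a progression of length $L$ allows us to discard only a proportion of about $1/L$ of the sums. We therefore test $1_{A}*1_{B}$ directly against functions $\varphi$ which may be concentrated on a very sparse set. The main step, Proposition \ref{prop:key}, shows that little of the $L^{2}$ mass of $\widehat{1_{A}}$ lies on the large spectrum of $\varphi$. Using an $L^{2k}$ norm, with $k$ allowed to grow with $N$, we prove that few denominators occur among the rational differences between a given point of the spectrum and the others. This lets us place many rational translates of pieces of the spectrum disjointly in the circle, and the sieve forces these translates to carry mass. By duality, $1_{A}*1_{B}$ is then close, outside a very small set, to a function whose Fourier transform has small $L^{1}$ norm, and the sampling argument of \cite{CLS} produces the progression.

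Disjoint rational translates were used by Tao \cite{Tao} to bound the $L^{2}$ mass of the primes on the major arcs. Ramar\'e \cite{Ramare} proved an inequality of this kind for arbitrary well spaced frequencies, at the cost of the logarithm of their number, which is more than we can afford. The use of high moments to limit the number of rationals in a large spectrum follows Bloom and Maynard \cite{BM}; see also Green and Sawhney \cite{GS}. The large modulus in our $W$-trick is that of Helfgott and de Roton \cite{HdR}, and Naslund \cite{Naslund} combined it with $L^{2k}$ norms of growing order and H\"older's inequality.

\subsection{Preliminaries and Notation}

The letter $p$ always denotes a prime, and $\omega(m)$ is the number of prime factors of $m$. We write $e(x)=e^{2\pi ix}$, $\mathbb{T}=\mathbb{R}/\mathbb{Z}$, and $\|x\|$ for the distance from $x$ to $\mathbb{Z}$. Arithmetic progressions have non-zero difference. For finitely supported $f,g:\mathbb{Z}\rightarrow\mathbb{C}$ we put
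\[
\hat{f}(\theta)=\sum_{n}f(n)e(n\theta),\qquad(f*g)(n)=\sum_{m}f(m)g(n-m).
\]
Norms on $\mathbb{Z}$ are taken with respect to counting measure, so that Parseval's identity reads $\sum_{n}f(n)\overline{g(n)}=\int_{\mathbb{T}}\hat{f}\,\overline{\hat{g}}$.

Given an integer $M\geq3$, let $I$ be the set of integers in $[-2M,4M]$, so that $|I|\leq7M$. We call a function $\varphi:\mathbb{Z}\rightarrow\mathbb{R}$ \emph{$H$-spread} if it is supported on $I$, and
\[
\|\varphi\|_{1}\leq1,\qquad\|\varphi\|_{\infty}\leq\frac{1}{H}.
\]
For $X>0$, a pair of sets $A,B\subset\{1,\dots,M\}$ is \emph{$(X,H)$-controlled} if every $H$-spread function $\varphi$ satisfies
\begin{equation}
\left|\sum_{n}(1_{A}*1_{B})(n)\varphi(n)\right|\leq X\left(\|\hat{\varphi}\|_{\infty}+\frac{1}{\log M}\right).\label{eq:controlled}
\end{equation}
By Parseval's identity this always holds with $X=\sqrt{|A||B|}$. Our aim is to reduce $X$ by a factor comparable to the density of the sparse set in which $A$ and $B$ lie.

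\section{Sieving the Large Spectrum\label{sec:sieve}}

Fix an integer $\kappa\geq1$. In this section constants may depend on $\kappa$, and $N$ is large in terms of $\kappa$. We say that $A\subset\{1,\dots,N\}$ is \emph{$\kappa$-sifted with density $\alpha\in(0,1]$} if there are integers $0\leq\rho(p)\leq\min(\kappa,p-1)$ such that $A$ misses at least $\rho(p)$ residue classes modulo each $p\leq N^{1/10}$, and
\[
|A|\geq\alpha N\prod_{p\leq N^{1/10}}\left(1-\frac{\rho(p)}{p}\right).
\]
We first remove the effect of the small primes. Let $w=\frac14\log N$ and $W=\prod_{p\leq w}p$, so that $W\leq N^{1/2}$, and set
\[
M=\left\lceil \frac{N}{W}\right\rceil ,\qquad y=(\log M)^{400\kappa},\qquad z=M^{\frac{1}{400\kappa}},\qquad V_{A}=\prod_{y<p\leq z}\left(1-\frac{\rho(p)}{p}\right).
\]
The set $A$ meets at most $W\prod_{p\leq w}(1-\rho(p)/p)$ classes modulo $W$. Hence for some $-W<u_{A}\leq0$, the set
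\[
A_{0}=\left\{ 1\leq n\leq M:\ Wn+u_{A}\in A\right\}
\]
has at least $\frac12\alpha M\prod_{w<p\leq N^{1/10}}(1-\rho(p)/p)$ elements. By Mertens' theorem, the sum of $1/p$ over the ranges $w<p\leq y$ and $z<p\leq N^{1/10}$ is bounded, and so
\begin{equation}
|A_{0}|\geq c_{0}\alpha MV_{A}\label{eq:size}
\end{equation}
for some $c_{0}=c_{0}(\kappa)\in(0,1]$. Mertens' theorem also gives $V_{A}\gg(\log y/\log M)^{\kappa}$, and in particular
\begin{equation}
V_{A}\geq(\log M)^{-\kappa}.\label{eq:V}
\end{equation}
Since $W$ is invertible modulo each prime in $(y,z]$, the set $A_{0}$ misses at least $\rho(p)$ classes modulo each such prime. For a second $\kappa$-sifted set $B$ with density $\beta$, which may have a different function $\rho$, we define $u_{B}$, $B_{0}$ and $V_{B}$ in the same way.

\subsection{Bounding the $L^{2}$ norm on the large spectrum}

Let $\varphi$ be an $M^{4/5}$-spread function, put $\eta=(\log M)^{-2\kappa}$, and define the large spectrum of $\varphi$ to be
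\[
S=\left\{ \theta\in\mathbb{T}:\ |\hat{\varphi}(\theta)|\geq\eta\right\} .
\]

\begin{prop}
\label{prop:key}For every $M^{4/5}$-spread function $\varphi$ we have
\[
\int_{S}\left|\widehat{1_{A_{0}}}(\theta)\right|^{2}d\theta\leq4V_{A}|A_{0}|.
\]
\end{prop}

We need two classical results. The first is Montgomery's inequality \cite{Montgomery68}, and the second is the dual form of the large sieve inequality \cite{Montgomery78}.

\begin{thm}
\label{thm:montgomery}(Montgomery) Let $q$ be squarefree, and let $f:\mathbb{Z}\rightarrow\mathbb{C}$ be finitely supported and vanish on $\rho(p)<p$ residue classes modulo each $p\mid q$. Then for every $\theta\in\mathbb{T}$,
\[
\sum_{\substack{a\bmod q\\ (a,q)=1}}\left|\hat{f}\left(\theta+\frac{a}{q}\right)\right|^{2}\geq g(q)\left|\hat{f}(\theta)\right|^{2},\qquad\text{where}\quad g(q)=\prod_{p\mid q}\frac{\rho(p)}{p-\rho(p)}.
\]
\end{thm}

\begin{thm}
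\label{thm:largesieve}(The large sieve) Let $\Xi\subset\mathbb{T}$ satisfy $\|\xi-\xi'\|\geq1/M$ for all distinct $\xi,\xi'\in\Xi$. Then for any complex numbers $c_{\xi}$,
\[
\sum_{n\in I}\Big|\sum_{\xi\in\Xi}c_{\xi}e(n\xi)\Big|^{2}\leq\left(|I|+M\right)\sum_{\xi\in\Xi}|c_{\xi}|^{2}.
\]
\end{thm}

For $\theta\in\mathbb{T}$, let $\mathcal{B}(\theta)$ be the set of squarefree integers $m>1$, with all prime factors greater than $y$, such that $\theta+a/m\in S$ for some $a$ coprime to $m$. What matters in the next lemma is that the exponent is less than $\frac12$.

\begin{lem}
\label{lem:denominators}For every $\theta\in\mathbb{T}$ and $1\leq Q\leq M^{1/50}$, we have
\[
\left|\mathcal{B}(\theta)\cap[1,Q]\right|\leq Q^{0.45}.
\]
\end{lem}

\begin{proof}
Write $\mathcal{R}=\mathcal{B}(\theta)\cap[1,Q]$. We may assume that $\mathcal{R}$ is not empty, so that $Q>y$. Let
\[
k=\left\lfloor \frac{\log M}{2\log Q}\right\rfloor \geq25,\qquad t=\left\lfloor \frac{\log Q}{\log y}\right\rfloor .
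\]
Then $Q^{2k}\leq M<Q^{2k+2}$, each $m\in\mathcal{R}$ has at most $t$ prime factors, and $2kt+1\leq\log M$. For each $m\in\mathcal{R}$ choose $a_{m}$ coprime to $m$, and a complex number $\epsilon_{m}$ of modulus $1$, so that $\epsilon_{m}\hat{\varphi}(\theta+a_{m}/m)\geq\eta$. Set
\[
G(n)=\sum_{m\in\mathcal{R}}\epsilon_{m}e\left(\frac{a_{m}n}{m}\right).
\]
Since $\varphi$ is $M^{4/5}$-spread, H\"older's inequality gives
\begin{equation}
\left(\eta|\mathcal{R}|\right)^{2k}\leq\Big(\sum_{n}|\varphi(n)||G(n)|\Big)^{2k}\leq M^{-\frac45}\sum_{n\in I}|G(n)|^{2k}.\label{eq:holder}
\end{equation}
The frequencies of $G^{k}$ are rationals with denominator at most $Q^{k}$, and so distinct frequencies are at least $Q^{-2k}\geq1/M$ apart. By Theorem \ref{thm:largesieve},
\begin{equation}
\sum_{n\in I}|G(n)|^{2k}\leq8MJ,\label{eq:moment}
\end{equation}
where $J$ is the number of tuples $(m_{1},\dots,m_{2k})\in\mathcal{R}^{2k}$ with
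\[
\sum_{i\leq k}\frac{a_{m_{i}}}{m_{i}}\equiv\sum_{i>k}\frac{a_{m_{i}}}{m_{i}}\pmod1.
\]
The fractions are in lowest terms, so any prime dividing one of the $m_{i}$ in such a tuple must divide at least two of them.

To bound $J$, list the prime factors of $m_{i}$ as $p_{i,1}<\dots<p_{i,t_{i}}$, where $t_{i}\leq t$. Define the type of the tuple to consist of the numbers $t_{i}$, together with the partition of the positions $(i,j)$ into blocks according to the value of $p_{i,j}$. A type can be described by labelling each of the $2kt$ possible positions with the number of its block, or with $0$ if it is unused. There are therefore at most $(2kt+1)^{2kt}\leq(\log M)^{2kt}$ types.

Fix a type that occurs, and introduce one variable for each block. Let $F_{i}$ be the function of the $t_{i}$ variables in positions $(i,1),\dots,(i,t_{i})$ which equals $1$ when they are increasing primes with product in $\mathcal{R}$, and $0$ otherwise. Then $\|F_{i}\|_{2}^{2}\leq|\mathcal{R}|$, and each variable appears in at least two of the $F_{i}$. For $l\geq2$ non-negative functions $h_{1},\dots,h_{l}$ of one variable, the Cauchy--Schwarz inequality and the bound $\|h\|_{\infty}\leq\|h\|_{2}$ give
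\[
\sum_{x}h_{1}(x)\cdots h_{l}(x)\leq\|h_{1}\|_{2}\cdots\|h_{l}\|_{2}.
\]
We apply this to one variable at a time, replacing each function involving that variable by its $\ell^{2}$ norm in that variable. This shows that the number of tuples of the given type is at most
\[
\sum F_{1}\cdots F_{2k}\leq\prod_{i=1}^{2k}\|F_{i}\|_{2}\leq|\mathcal{R}|^{k}.
\]
Thus $J\leq(\log M)^{2kt}|\mathcal{R}|^{k}$. Inserting this into (\ref{eq:holder}) and (\ref{eq:moment}), and taking $k$th roots, we find that
\[
|\mathcal{R}|\leq\eta^{-2}\left(8M^{\frac15}\right)^{\frac1k}(\log M)^{2t}.
\]
Here $\eta^{-2}=y^{0.01}\leq Q^{0.01}$ and $(\log M)^{2t}\leq y^{t/200}\leq Q^{0.005}$, while $k\geq25$ gives
\[
\left(8M^{\frac15}\right)^{\frac1k}\leq2Q^{\frac25\left(1+\frac1k\right)}\leq2Q^{0.416}.
\]
Hence $|\mathcal{R}|\leq2Q^{0.431}$, which is at most $Q^{0.45}$ since $Q>y$ is large.
\end{proof}

With this bound in hand we can prove Proposition \ref{prop:key}.

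\begin{proof}
Let $D=M^{1/100}$, and let $\Pi$ be the product of the primes in $(y,z]$. Call a divisor $q$ of $\Pi$ \emph{admissible} for $\theta$ if $q\leq D$ and
\[
(q,m)<\sqrt{m}\qquad\text{for every }m\in\mathcal{B}(\theta)\text{ with }m\leq D^{2}.
\]
We first show that for every $\theta$,
\begin{equation}
\sum_{q\text{ admissible for }\theta}g(q)\geq\frac{1}{4V_{A}}.\label{eq:admissible}
\end{equation}
Choose a random divisor $q$ of $\Pi$ by including each prime $p$ independently with probability $\rho(p)/p$. Each divisor $q$ then occurs with probability $V_{A}g(q)$. The expected value of $\log q$ is at most
\[
\kappa\sum_{y<p\leq z}\frac{\log p}{p}\leq\kappa\log z=\frac14\log D,
\]
and so $q>D$ with probability at most $\frac14$. For $m\in\mathcal{B}(\theta)$, the probability that $(q,m)\geq\sqrt{m}$ is at most
\[
\sum_{\substack{d\mid m\\ d\geq\sqrt{m}}}\frac{\kappa^{\omega(d)}}{d}\leq\frac{(1+\kappa)^{\omega(m)}}{\sqrt{m}}\leq m^{-0.49},
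\]
since every prime factor of $m$ exceeds $y\geq(1+\kappa)^{100}$. By Lemma \ref{lem:denominators},
\[
\sum_{\substack{m\in\mathcal{B}(\theta)\\ m\leq D^{2}}}m^{-0.49}\leq\sum_{j\geq0}\left(2^{j+1}y\right)^{0.45}\left(2^{j}y\right)^{-0.49}\ll y^{-0.04},
\]
which is less than $\frac12$ for large $N$. Thus $q$ is admissible with probability at least $\frac14$, and (\ref{eq:admissible}) follows.

Now let $S_{q}$ be the set of $\theta\in S$ for which $q$ is admissible. It is a finite Boolean combination of translates of $S$, and so it is measurable. We claim that the sets
\[
S_{q}+\frac{a}{q},\qquad q\mid\Pi,\quad q\leq D,\quad a\bmod q,\quad(a,q)=1,
\]
are pairwise disjoint. Suppose that $\theta+a/q=\theta'+a'/q'$, where $\theta\in S_{q}$, $\theta'\in S_{q'}$, and the two fractions are distinct modulo $1$. Write $a/q-a'/q'=b/m$ in lowest terms. Then $m>1$, and $m$ divides the least common multiple of $q$ and $q'$, so that $m\mid\Pi$ and $m\leq D^{2}$. As $\theta+b/m=\theta'$ and $\theta'-b/m=\theta$ both lie in $S$, the integer $m$ belongs to both $\mathcal{B}(\theta)$ and $\mathcal{B}(\theta')$. Admissibility now gives
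\[
m\leq(q,m)(q',m)<\sqrt{m}\cdot\sqrt{m},
\]
a contradiction. This proves the claim.

Using in turn Parseval's identity with the claim, Theorem \ref{thm:montgomery}, and (\ref{eq:admissible}), we conclude that
\begin{align*}
|A_{0}| & \geq\sum_{q}\int_{S_{q}}\sum_{\substack{a\bmod q\\ (a,q)=1}}\left|\widehat{1_{A_{0}}}\left(\theta+\frac{a}{q}\right)\right|^{2}d\theta\\
 & \geq\sum_{q}g(q)\int_{S_{q}}\left|\widehat{1_{A_{0}}}(\theta)\right|^{2}d\theta\geq\frac{1}{4V_{A}}\int_{S}\left|\widehat{1_{A_{0}}}(\theta)\right|^{2}d\theta.\qedhere
\end{align*}
\end{proof}

\section{Main Theorem\label{sec:main}}

Keep the notation of section \ref{sec:sieve}, and let $\varphi$ be $M^{4/5}$-spread. We write $\sum_{n}(1_{A_{0}}*1_{B_{0}})(n)\varphi(n)$ as an integral over $\mathbb{T}$, and apply the Cauchy--Schwarz inequality separately on $S$ and on its complement. By Proposition \ref{prop:key},
\[
\left|\sum_{n}(1_{A_{0}}*1_{B_{0}})(n)\varphi(n)\right|\leq4\sqrt{V_{A}V_{B}|A_{0}||B_{0}|}\,\|\hat{\varphi}\|_{\infty}+\eta\sqrt{|A_{0}||B_{0}|}.
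\]
By (\ref{eq:V}) we have $\eta\leq\sqrt{V_{A}V_{B}}/\log M$, and therefore
\begin{equation}
A_{0},B_{0}\ \text{is}\ \left(X_{0},M^{\frac45}\right)\text{-controlled, where}\ X_{0}=4\sqrt{V_{A}V_{B}|A_{0}||B_{0}|}.\label{eq:X0}
\end{equation}
Equation (\ref{eq:size}) compares $X_{0}$ with the average size of the convolution:
\begin{equation}
|A_{0}||B_{0}|\geq\frac{c_{0}}{4}\sqrt{\alpha\beta}\,MX_{0}.\label{eq:mean}
\end{equation}
These two facts are all that is needed to find a long progression.

\begin{prop}
\label{prop:progression}Let $A,B\subset\{1,\dots,M\}$ be any $(X,H)$-controlled pair with $H\leq M\exp\left(-\sqrt{\log M}\right)$. Suppose that $|A||B|\geq24\lambda MX$, where $1/\log M\leq\lambda\leq1$. Then $A+B$ contains an arithmetic progression of length
\[
L=\left\lfloor \frac{\lambda}{14}\exp\left(\frac{\lambda}{2}\sqrt{\log M}\right)\right\rfloor .
\]
\end{prop}

We will deduce this from a lemma which approximates the convolution by a short trigonometric polynomial. Its proof combines a duality argument, of the kind used by Gowers \cite{Gowers} and by Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}, with the random sampling of frequencies from \cite{CLS}.

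\begin{lem}
\label{lem:approx}Let $A,B$ be $(X,H)$-controlled, let $\lambda\geq1/\log M$, and let $d\geq1$ be an integer. Then there are a function
\[
F(n)=\frac{X}{d}\sum_{j=1}^{d}\cos2\pi(\theta_{j}n+\psi_{j})
\]
and a set $Z\subset I$ with $|Z|\leq H+14Me^{-\lambda^{2}d/2}$, such that
\[
\left|(1_{A}*1_{B})(n)-F(n)\right|\leq2\lambda X\qquad\text{for all }n\in I\setminus Z.
\]
\end{lem}

\begin{proof}
Write $r=1_{A}*1_{B}$. Let $\mathcal{K}\subset\mathbb{R}^{I}$ be the convex hull of the functions $X\cos2\pi(\theta n+\psi)$ with $\theta,\psi\in\mathbb{T}$, and let $\Phi\subset\mathbb{R}^{I}$ be the set of $H$-spread functions. Both sets are compact and convex. For $\varphi\in\Phi$, the maximum of $\sum_{n}f(n)\varphi(n)$ over $f\in\mathcal{K}$ is $X\|\hat{\varphi}\|_{\infty}$. Hence (\ref{eq:controlled}) implies that
\[
\max_{\varphi\in\Phi}\min_{f\in\mathcal{K}}\sum_{n\in I}\left(r(n)-f(n)\right)\varphi(n)\leq\frac{X}{\log M}\leq\lambda X.
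\]
By the minimax theorem there is a single $f\in\mathcal{K}$ for which the sum is at most $\lambda X$ for every $\varphi\in\Phi$. The set $E=\{n\in I:|r(n)-f(n)|>\lambda X\}$ then has fewer than $H$ elements, since otherwise we could take $\varphi=\operatorname{sgn}(r-f)1_{E}/|E|$.

As $f$ is a convex combination, it is the expected value of a random function of the form $X\cos2\pi(\theta n+\psi)$. Let $F$ be the average of $d$ independent copies of this function. For each $n\in I$, Hoeffding's inequality shows that $|F(n)-f(n)|>\lambda X$ with probability at most $2e^{-\lambda^{2}d/2}$. For some choice of $F$ there are therefore at most $14Me^{-\lambda^{2}d/2}$ such $n$, and we obtain $Z$ by adding them to $E$.
\end{proof}

We now prove Proposition \ref{prop:progression}.

\begin{proof}
We may assume that $L\geq1$. Put $U=\log(14L/\lambda)$, so that $1\leq U\leq\frac{\lambda}{2}\sqrt{\log M}$ and $H\leq Me^{-U}\leq\lambda M/L$. Write $r=1_{A}*1_{B}$, and let
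\[
E=\left\{ n:\ r(n)\geq6\lambda X\right\} \subset[2,2M].
\]
The integers outside $E$ contribute at most $12\lambda MX$ to $\sum_{n}r(n)=|A||B|$. Applying (\ref{eq:controlled}) with $\varphi=1_{E}/\max(H,|E|)$, we find that
\[
12\lambda MX\leq\sum_{n\in E}r(n)\leq2X\max\left(H,|E|\right).
\]
Since $H\leq\lambda M$, this gives $|E|\geq6\lambda M$.

Apply Lemma \ref{lem:approx} with $d=\lceil2U/\lambda^{2}\rceil$. The exceptional set satisfies
\[
|Z|\leq H+14Me^{-U}\leq\frac{2\lambda M}{L}.
\]
Let $R=\lceil2\pi L/\lambda\rceil\leq e^{U}$. By Dirichlet's theorem on simultaneous approximation, there is an integer $1\leq t\leq R^{d}$ with $\|t\theta_{j}\|\leq1/R$ for every $j$. Then
\[
|F(n+it)-F(n)|\leq\frac{2\pi LX}{R}\leq\lambda X\qquad(0\leq i<L)
\]
for all $n$, and
\[
Lt\leq e^{(d+1)U}\leq e^{4U^{2}/\lambda^{2}}\leq M.
\]
At most $L|Z|\leq2\lambda M$ integers $n$ have $n+it\in Z$ for some $0\leq i<L$. We may therefore choose $n\in E$ so that all of the points $n+it$ lie in $I\setminus Z$. For these points,
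\[
r(n+it)\geq F(n+it)-2\lambda X\geq F(n)-3\lambda X\geq r(n)-5\lambda X\geq\lambda X,
\]
and so each of them belongs to $A+B$.
\end{proof}

Combining Proposition \ref{prop:progression} with section \ref{sec:sieve} gives the general form of our result.

\begin{thm}
\label{thm:sifted}Let $N\geq3$, and let $A,B\subset\{1,\dots,N\}$ be $\kappa$-sifted with densities $\alpha$ and $\beta$. Then $A+B$ contains an arithmetic progression of length at least (\ref{eq:green}), where $c>0$ depends only on $\kappa$.
\end{thm}

\begin{proof}
There is nothing to prove unless (\ref{eq:green}) exceeds $1$. If $c$ is small enough, this forces $N$ to be large in terms of $\kappa$, and $\alpha\beta\geq1/\log N$. Let $\lambda=c_{0}\sqrt{\alpha\beta}/96$. Since $\frac12\log N\leq\log M\leq\log N$, we have $28/\log M\leq\lambda\leq1$. By (\ref{eq:X0}) and (\ref{eq:mean}), Proposition \ref{prop:progression} applies to $A_{0},B_{0}$, and gives a progression in $A_{0}+B_{0}$ of length at least
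\[
\left\lfloor \frac{2}{\log N}\exp\left(\frac{c_{0}}{300}\left(\alpha\beta\log N\right)^{\frac12}\right)\right\rfloor .
\]
This is at least (\ref{eq:green}) when $c\leq c_{0}/300$. The map $n\mapsto Wn+u_{A}+u_{B}$ carries the progression into $A+B$.
\end{proof}

Theorem \ref{thm:main} is the case $\kappa=1$.

\begin{proof}
As above, we may assume that $N$ is large and that $\alpha,\beta\geq1/\log N$. Removing the primes up to $N^{1/10}$ then leaves at least half of each set. The remaining elements avoid the class $0$ modulo every $p\leq N^{1/10}$, and $N\prod_{p\leq N^{1/10}}(1-1/p)\ll\pi(N)$. The two sets are therefore $1$-sifted with densities $\gg\alpha$ and $\gg\beta$, and Theorem \ref{thm:sifted} applies.
\end{proof}

\begin{rem}
After a translation, Theorem \ref{thm:sifted} applies equally to sets of $\gg N/\log N$ primes in any interval of length $N$. With $\kappa=2$, it applies to sets of $\gg N/\log^{2}N$ primes $p\leq N$ for which $p+2$ has no prime factor up to $N^{1/10}$, such as those produced by Chen's theorem.
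\end{rem}

\begin{rem}
\label{rem:sharp}By averaging, every set of $\alpha N$ integers in $[1,N]$ has a translate containing at least $\frac{\alpha}{2}\pi(N)$ of the primes up to $N$. Theorem \ref{thm:main} therefore implies Green's theorem. Averaging over the translates of Ruzsa's set \cite{Ruzsa}, taken modulo a prime between $2N$ and $4N$, similarly gives a set of primes $A$ of relative density at least $\frac12-\varepsilon$ such that $A+A$ contains no progression of length $\exp\left((\log N)^{2/3+\varepsilon}\right)$. We have not recovered the better dependence on $\alpha$ and $\beta$ obtained in the integers in \cite{CLS}.
\end{rem}

\subsection{A dense model for the sumset}

To prove Theorem \ref{thm:model}, we smooth $A_{0}$ and $B_{0}$ by a set of almost periods of $F$.

\begin{proof}
As in the proof of Theorem \ref{thm:main}, after multiplying $\alpha$ and $\beta$ by an absolute constant we may suppose that $A$ and $B$ are $1$-sifted with these densities. Write $r=1_{A_{0}}*1_{B_{0}}$, and apply Lemma \ref{lem:approx} to (\ref{eq:X0}) with
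\[
\lambda=\frac{c_{0}\delta\sqrt{\alpha\beta}}{384},\qquad d=\left\lfloor \frac{\log M}{5\log R}\right\rfloor ,\qquad\text{where}\quad R=\left\lceil \frac{2\pi}{\lambda}\right\rceil .
\]
For large $N$ we have $|Z|\leq M^{1-3\gamma}$, where $\gamma>0$ depends only on $\lambda$. Dividing $\mathbb{T}^{d}$ into $R^{d}$ equal boxes, we find a set $T\subset\{1,\dots,M\}$ with $|T|\geq M/R^{d}\geq M^{4/5}$, such that $\|(t-t')\theta_{j}\|\leq1/R$ for all $t,t'\in T$ and all $j$. Define
\[
f=\frac{1_{A_{0}}*1_{T}}{|T|},\qquad h=\frac{1_{B_{0}}*1_{-T}}{|T|},
\]
\[
A^{*}=\left\{ n:\ f(n)\geq\frac{|A_{0}|}{4M}\right\} ,\qquad B^{*}=\left\{ n:\ h(n)\geq\frac{|B_{0}|}{4M}\right\} .
\]
The function $1_{T}/|T|$ is $M^{4/5}$-spread, so Proposition \ref{prop:key} and (\ref{eq:V}) give
\[
\|f\|_{2}^{2}\leq\left(4V_{A}+\eta^{2}\right)|A_{0}|\leq5V_{A}|A_{0}|.
\]
Since $f$ has total mass $|A_{0}|$ and is supported on at most $2M$ points, at least half of its mass lies on $A^{*}$. By the Cauchy--Schwarz inequality and (\ref{eq:size}),
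\[
|A^{*}|\geq\frac{|A_{0}|}{20V_{A}}\geq\frac{c_{0}}{20}\alpha M,
\]
and in the same way $|B^{*}|\geq c_{0}\beta M/20$.

Suppose that $n$ has at least $\delta M$ representations in $A^{*}+B^{*}$. Then $n\in[-M,3M]$, and by (\ref{eq:mean}),
\begin{equation}
\frac{1}{|T|^{2}}\sum_{t,t'\in T}r(n-t+t')=(f*h)(n)\geq\frac{\delta|A_{0}||B_{0}|}{16M}\geq6\lambda X_{0}.\label{eq:popular}
\end{equation}
We discard $n$ if it lies in $Z$, or if $n-t+t'\in Z$ for more than $M^{-\gamma}|T|^{2}$ pairs $(t,t')$. This removes at most $|Z|+M^{\gamma}|Z|\leq M^{1-\gamma}$ integers. For the remaining $n$, every pair with $n-t+t'\notin Z$ satisfies $r(n-t+t')\leq r(n)+5\lambda X_{0}$, because $n-t+t'\in I$ and $|F(n-t+t')-F(n)|\leq\lambda X_{0}$. Using $r\leq M$ for the other pairs, we deduce from (\ref{eq:popular}) that
\[
r(n)\geq\lambda X_{0}-M^{1-\gamma}.
\]
By (\ref{eq:size}) and (\ref{eq:V}) we have $X_{0}\gg\sqrt{\alpha\beta}\,M/\log^{2}M$, so that $r(n)>0$ for large $N$. Thus $Wn+u_{A}+u_{B}\in A+B$.
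\end{proof}

\subsection{Sparse random sets}

For random sets, the place of Proposition \ref{prop:key} is taken by the restricted isometry property of Rudelson and Vershynin \cite{RV}. We use the following case of \cite[Theorem 12.31]{FR}.

\begin{thm}
\label{thm:rip}(Rudelson and Vershynin) Let $x_{1},\dots,x_{m}$ be independent and uniformly distributed in $\mathbb{Z}/P\mathbb{Z}$, and suppose that $m\geq Cs\log^{4}P$, where $C$ is a suitable absolute constant. With probability $1-o(1)$ as $P\rightarrow\infty$, we have
\[
\sum_{i=1}^{m}\Big|\sum_{\xi\in\Gamma}c_{\xi}e\left(\frac{\xi x_{i}}{P}\right)\Big|^{2}\leq2m\sum_{\xi\in\Gamma}|c_{\xi}|^{2}
\]
for all $\Gamma\subset\mathbb{Z}/P\mathbb{Z}$ with $|\Gamma|\leq s$, and all complex numbers $c_{\xi}$.
\end{thm}

We finish with the proof of Theorem \ref{thm:random}.

\begin{proof}
Take $M=N$, $P=7N$ and $s=\lfloor\tau P/\log^{5}N\rfloor$. We claim that with probability $1-o(1)$,
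\begin{equation}
\sum_{\xi\in\Gamma}\left|\widehat{1_{A}}\left(\frac{\xi}{P}\right)\right|^{2}\leq10\tau P|A|\qquad\text{for all }A\subset\Omega\text{ and }|\Gamma|\leq s.\label{eq:rip}
\end{equation}
If $\tau>\frac12$, this follows from Parseval's identity in $\mathbb{Z}/P\mathbb{Z}$. Otherwise let $x_{1},x_{2},\dots$ be independent uniform residues, and let $m'$ be an independent Poisson variable with mean $-P\log(1-\tau)\leq2\tau P$. The set $\{x_{1},\dots,x_{m'}\}$ contains each residue independently with probability $\tau$, so we may take $\Omega$ to be its intersection with $\{1,\dots,N\}$. With probability $1-o(1)$ we have $m'\leq m=\lceil4\tau P\rceil$, and the conclusion of Theorem \ref{thm:rip} holds. Taking $c_{\xi}$ to be the conjugate of $\widehat{1_{A}}(\xi/P)$, we then obtain
\[
\sum_{\xi\in\Gamma}|c_{\xi}|^{2}=\sum_{x\in A}\sum_{\xi\in\Gamma}c_{\xi}e\left(\frac{\xi x}{P}\right)\leq\Big(2m|A|\sum_{\xi\in\Gamma}|c_{\xi}|^{2}\Big)^{\frac12},
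\]
which gives (\ref{eq:rip}). We may also assume that $|\Omega|\geq\tau N/2$.

Let $X=10\tau\sqrt{|A||B|}$ and $H=N\exp\left(-\sqrt{\log N}\right)$, and let $\varphi$ be $H$-spread. As is usual in compressed sensing, we arrange the residues $\xi$ in decreasing order of $|\hat{\varphi}(\xi/P)|$, and cut the list into consecutive blocks $\Gamma_{0},\Gamma_{1},\dots$ of size $s$, the last of which may be smaller. Since $|I|\leq P$, Parseval's identity gives $\sum_{\xi}|\hat{\varphi}(\xi/P)|^{2}\leq P/H$, and so $|\hat{\varphi}(\xi/P)|^{2}\leq P/(jsH)$ on $\Gamma_{j}$ for $j\geq1$. Put
\[
v_{j}=\frac{1}{P}\sum_{\xi\in\Gamma_{j}}\left|\widehat{1_{A}}\left(\frac{\xi}{P}\right)\widehat{1_{B}}\left(\frac{\xi}{P}\right)\right|.
\]
Then $v_{j}\leq X$ by (\ref{eq:rip}), and $\sum_{j}v_{j}\leq\sqrt{|A||B|}\leq X/\tau$ by Parseval's identity. Using the first bound for $j\leq1/\tau$ and the second for $j>1/\tau$, we get $\sum_{j\geq1}v_{j}j^{-1/2}\leq3X\tau^{-1/2}$. Consequently
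\[
\left|\sum_{n}(1_{A}*1_{B})(n)\varphi(n)\right|\leq X\|\hat{\varphi}\|_{\infty}+3X\left(\frac{P}{\tau sH}\right)^{\frac12}.
\]
As $\tau^{2}H\geq\exp\left(\sqrt{\log N}\right)$, the last term is at most $X/\log N$ for large $N$, and so the pair $A,B$ is $(X,H)$-controlled. Moreover $|A||B|\geq\sqrt{\alpha\beta}\,NX/20$. We may assume as before that $\alpha\beta\geq1/\log N$, and Proposition \ref{prop:progression} with $\lambda=\sqrt{\alpha\beta}/480$ then gives a progression of the required length, exactly as in the proof of Theorem \ref{thm:sifted}.
\end{proof}

\begin{rem}
The exponent $\frac12$ in the condition on $\tau$ is best possible. Let $\tau=N^{-1/2-\varepsilon}$, and suppose that $\Omega+\Omega$ contains a progression of length $2j^{2}$. Choose one representation $\{a,b\}$ for each term. Either $j$ of these pairs share an element, or $j$ of them are pairwise disjoint. The expected number of such configurations is
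\[
\ll_{j}N^{3}\tau^{j}+N^{2}\left(N\tau^{2}+\tau\right)^{j},
\]
which tends to $0$ once $j$ is large in terms of $\varepsilon$. With probability $1-o(1)$, the progressions in $\Omega+\Omega$ therefore have bounded length.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BM} T. F. Bloom and J. Maynard, \emph{A new upper bound for sets with no square differences}, Compos. Math. 158 (2022), 1777--1798.

\bibitem{Bourgain} J. Bourgain, \emph{On arithmetic progressions in sums of sets of integers}, in A Tribute to Paul Erd\H{o}s, Cambridge Univ. Press, 1990, 105--109.

\bibitem{CH} K. Chipeniuk and M. Hamel, \emph{On sums of sets of primes with positive relative density}, J. London Math. Soc. 83 (2011), 673--690.

\bibitem{CLS} E. Croot, I. \L aba and O. Sisask, \emph{Arithmetic progressions in sumsets and $L^{p}$-almost-periodicity}, Combin. Probab. Comput. 22 (2013), 351--365.

\bibitem{CRS} E. Croot, I. Z. Ruzsa and T. Schoen, \emph{Arithmetic progressions in sparse sumsets}, Integers 7(2) (2007), A10.

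\bibitem{CLX} Z. Cui, H. Li and B. Xue, \emph{Long arithmetic progressions in $A+A+A$ with $A$ a prime subset}, J. Number Theory 132 (2012), 1572--1582.

\bibitem{FR} S. Foucart and H. Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}, Birkh\"auser, 2013.

\bibitem{Gowers} W. T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. London Math. Soc. 42 (2010), 573--606.

\bibitem{Green} B. Green, \emph{Arithmetic progressions in sumsets}, Geom. Funct. Anal. 12 (2002), 584--597.

\bibitem{GS} B. Green and M. Sawhney, \emph{New bounds for the Furstenberg--S\'ark\"ozy theorem}, arXiv:2411.17448.

\bibitem{HL} M. Hamel and I. \L aba, \emph{Arithmetic structures in random sets}, Integers 8 (2008), A04.

\bibitem{HdR} H. A. Helfgott and A. de Roton, \emph{Improving Roth's theorem in the primes}, Int. Math. Res. Not. (2011), 767--783.

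\bibitem{Henriot} K. Henriot, \emph{On arithmetic progressions in $A+B+C$}, Int. Math. Res. Not. (2014), 5134--5164.

\bibitem{Matomaki} K. Matom\"aki, \emph{Sums of positive density subsets of the primes}, Acta Arith. 159 (2013), 201--225.

\bibitem{Montgomery68} H. L. Montgomery, \emph{A note on the large sieve}, J. London Math. Soc. 43 (1968), 93--98.

\bibitem{Montgomery78} H. L. Montgomery, \emph{The analytic principle of the large sieve}, Bull. Amer. Math. Soc. 84 (1978), 547--567.

\bibitem{Naslund} E. Naslund, \emph{On improving Roth's theorem in the primes}, Mathematika 61 (2015), 49--62.

\bibitem{Ramare} O. Ramar\'e, \emph{Notes on restriction theory in the primes}, arXiv:2109.10180.

\bibitem{RR} O. Ramar\'e and I. Z. Ruzsa, \emph{Additive properties of dense subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux 13 (2001), 559--581.

\bibitem{RTTV} O. Reingold, L. Trevisan, M. Tulsiani and S. Vadhan, \emph{Dense subsets of pseudorandom sets}, Proc. 49th IEEE Symposium on Foundations of Computer Science (2008), 76--85.

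\bibitem{RV} M. Rudelson and R. Vershynin, \emph{On sparse reconstruction from Fourier and Gaussian measurements}, Comm. Pure Appl. Math. 61 (2008), 1025--1045.

\bibitem{Ruzsa} I. Z. Ruzsa, \emph{Arithmetic progressions in sumsets}, Acta Arith. 60 (1991), 191--202.

\bibitem{Sanders} T. Sanders, \emph{Additive structures in sumsets}, Math. Proc. Cambridge Philos. Soc. 144 (2008), 289--316.

\bibitem{Tao} T. Tao, \emph{Every odd number greater than $1$ is the sum of at most five primes}, Math. Comp. 83 (2014), 997--1038.

\end{thebibliography}

\end{document}
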